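\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\DeclareMathOperator{\osc}{osc}

\title{Entropies of Minimal Subshifts in Abelian Closures of Binary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
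\maketitle

\begin{abstract}
The abelian closure $\A(\x)$ of an infinite word $\x$ consists of the infinite words whose factors are all rearrangements of factors of $\x$. Puzynina and Whiteland proved that $\A(\x)$ contains infinitely many minimal subshifts when $\x$ is binary, aperiodic, uniformly recurrent and not Sturmian, and asked whether its entropy $h$ is then positive. We show that, for an arbitrary binary word, every number in $[0,h)$ is the entropy of continuum many strictly ergodic subshifts of $\A(\x)$. The value $h$ itself may or may not be attained by a minimal subshift. We also give optimal bounds for $h$ in terms of the extremal weights of factors, and these decide exactly when $h>0$. For every irrational letter frequency the answer to the question is negative: the least possible order of growth of the complexity of $\A(\x)$ is quadratic.
\end{abstract}

\section{Introduction}

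Abelian combinatorics on words studies the information carried by factors when the order of their letters is forgotten; see \cite{FP} for a survey. One measure of the information lost is the size of the \emph{abelian closure} $\A(\x)$ of an infinite word $\x$. This is the largest subshift in which every factor is a rearrangement of a factor of $\x$. It was considered by Hejda, Steiner and Zamboni for the Tribonacci word \cite{HSZ}, and by Karhum\"aki, Puzynina and Whiteland in general \cite{KPW18,KPW20}.

Two binary examples from \cite{KPW18} show the range of possibilities. The abelian closure of a Sturmian word is just its shift orbit closure. The abelian closure of the Thue--Morse word is $\{\varepsilon,0,1\}\{01,10\}^{\N}$, which has positive entropy. Puzynina and Whiteland \cite{PW} proved that Sturmian words are exceptional: any other aperiodic uniformly recurrent binary word has infinitely many minimal subshifts in its abelian closure. They obtained uncountably many, as well as positive entropy, when the letter frequencies are rational or do not exist. For irrational frequencies they obtained uncountably many under an extra hypothesis on the weights of long factors \cite[Prop.~8.1]{PW}. As a quantitative form of the problem, they asked whether the entropy is always positive \cite[\S9]{PW}.

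In this paper we determine how large the minimal subshifts of a binary abelian closure can be. Our main result (Theorem~\ref{thm:main}) needs no recurrence or frequency assumption. It says that minimal subshifts take every entropy below that of $\A(\x)$, each one continuum many times, and it characterizes the words for which this entropy is positive. The entropy can vanish for non-Sturmian words. Even then, every factor of $\A(\x)$ occurs in continuum many minimal subshifts, and the number of factors grows at least quadratically (Theorem~\ref{thm:irr}). Theorem~\ref{thm:sharp} shows that these results are optimal.

We treat the words of $\A(\x)$ as integer-valued Lipschitz functions. Upper bounds on weights alone define the bounded density shifts of Stanley \cite{St}, where factors can be separated by blocks of zeros. Here the weights are bounded on both sides and at all distances, so two factors need not occur in a common word at all. The main step is to show that almost all of the entropy is carried by words for which only finitely many of the bounds matter. For this we combine the container algorithm of Kleitman and Winston \cite{KW} with the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL,HKS}. Containers have been applied to Lipschitz functions on expander graphs in \cite{KLP}.

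Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} sets up the Lipschitz description. Section~\ref{sec:bounds} estimates the entropy. Sections~\ref{sec:flat} and~\ref{sec:code} complete the proof of the main theorem. Section~\ref{sec:irr} treats words with irrational frequencies, Section~\ref{sec:sharp} contains the extremal examples, and Section~\ref{sec:concl} lists open problems.

\section{Background and statement of main results}\label{sec:results}

Words are over $\{0,1\}$ unless stated otherwise. The \emph{weight} $|v|_1$ of a finite word $v$ is its number of $1$s. We write $\LL(\cdot)$ for the set of factors of a word or a subshift, $\LL_n(\cdot)$ for those of length $n$, $\sigma$ for the shift, and $\Omega(\x)$ for the shift orbit closure of $\x$. Thus $\y\in\A(\x)$ if each factor of $\y$ has the same length and weight as some factor of $\x$. In that case $\A(\y)\subseteq\A(\x)$.

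A word is \emph{$C$-balanced} if the weights of its factors of any one length differ by at most $C$. The aperiodic $1$-balanced words are the \emph{Sturmian} words. Those in which $1$ has frequency $\gamma$ form a minimal subshift $S_\gamma$; see \cite[Ch.~2]{Lo}. The \emph{complexity} of a subshift $X$ is $\PP_X(n)=\#\LL_n(X)$, and its \emph{entropy} is
\[
h(X)=\lim_{n}\tfrac1n\log\PP_X(n)=\inf_{n}\tfrac1n\log\PP_X(n).
\]
A subshift is \emph{strictly ergodic} if it is minimal and has only one invariant probability measure. Our starting point is the following result.

\begin{theorem}[{\cite[Thm.~2.6]{PW}}]\label{thm:PW}
If a uniformly recurrent binary word is neither periodic nor Sturmian, then there are infinitely many minimal subshifts in its abelian closure.
\end{theorem}

We collect the extremal weights of $\x$ into one function $D\colon\Z\to\Z$ by setting
\[
D(n)=\max_{v\in\LL_n(\x)}|v|_1,\qquad D(-n)=-\min_{v\in\LL_n(\x)}|v|_1\qquad(n\ge0).
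\]
Put $u_\alpha(n)=D(n)-n\alpha$. By Fekete's lemma, $u_\alpha\ge0$ on $\Z$ exactly when $\alpha$ lies in the non-empty interval
\[
I(\x)=\Big[\lim_{n\to\infty}-D(-n)/n,\ \lim_{n\to\infty}D(n)/n\Big].
\]
If $I(\x)=\{\alpha\}$, we say that $\x$ has (uniform) \emph{frequency} $\alpha$.

\begin{definition}
For $\alpha\in I(\x)$ let $\delta_\alpha=\inf_{n\ne0}u_\alpha(n)$ and $\Delta_\alpha=\liminf_{|n|\to\infty}u_\alpha(n)$. The \emph{margin} and the \emph{asymptotic margin} of $\x$ are
\[
\delta(\x)=\max_{\alpha\in I(\x)}\delta_\alpha,\qquad \Delta(\x)=\sup_{\alpha\in I(\x)}\Delta_\alpha\in[0,\infty].
\]
\end{definition}

The maximum exists because $\delta_\alpha$ is upper semicontinuous in $\alpha$. So $\delta(\x)$ is the largest $\delta$ such that, for some $\alpha$ and every $n\geq1$, the word $\x$ has a factor of length $n$ and weight at least $n\alpha+\delta$, and one of weight at most $n\alpha-\delta$. Taking $n=1$ gives $\delta(\x)\le1/2$. Let $H(s)=-s\log s-(1-s)\log(1-s)$. Our main result is the following.

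\begin{theorem}\label{thm:main}
Let $\x$ be any infinite binary word, and let $h=h(\A(\x))$.
\begin{enumerate}
\item[(1)] We have
\[
\delta(\x)\log2\le h\le\min\{H(\delta(\x)),\ \Delta(\x)\log2\}.
\]
In particular, $h>0$ if and only if $\delta(\x)>0$.
\item[(2)] For every $t\in[0,h)$, the closure $\A(\x)$ contains continuum many strictly ergodic subshifts of entropy $t$. They can be chosen to consist of $C$-balanced words, with $C$ depending only on $\x$ and $t$.
\end{enumerate}
\end{theorem}

\begin{example}
Double every letter of a Sturmian word of frequency $\alpha$. The resulting word $\x$ is aperiodic and uniformly recurrent, and it is not Sturmian since it contains $00$ and $11$. It satisfies $D(2n)\le2\cl{n\alpha}$, so $\delta(\x)=0$. Hence $\A(\x)$ has entropy zero, which answers the entropy question of \cite{PW} in the negative.
\end{example}

If $\x$ has no frequency, the midpoint of $I(\x)$ shows that $\delta(\x)>0$. If $\x$ is aperiodic and uniformly recurrent with frequency $p/q$, then $u_{p/q}(n)>0$ for $n\neq0$ by \cite[Lemma~4.3]{PW}, so $\delta(\x)\ge1/q$. Among the words of Theorem~\ref{thm:PW}, those with margin zero are therefore covered by the next result.

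\begin{theorem}\label{thm:irr}
Let $\x$ be a uniformly recurrent non-Sturmian binary word with irrational frequency.
\begin{enumerate}
\item[(1)] There is $c>0$ such that $\PP_{\A(\x)}(n)\ge cn^2$ for all $n$.
\item[(2)] Every factor of $\A(\x)$ occurs in continuum many minimal subshifts of $\A(\x)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
The preceding results are optimal in the following sense.
\begin{enumerate}
\item[(1)] For every irrational $\alpha\in(0,1)$ there is a uniformly recurrent, $2$-balanced, non-Sturmian word $\x$ of frequency $\alpha$ with $\PP_{\A(\x)}(n)\le(n+2)^2/2$ for all $n$.
\item[(2)] Let $0<\delta<1/2$. As $\x$ ranges over uniformly recurrent words, the pair $(\delta(\x),h(\A(\x)))$ takes the value $(\delta,\delta\log2)$ and comes arbitrarily close to $(\delta,H(\delta))$.
\item[(3)] There is a uniformly recurrent word $\x$ with $h(\Omega(\x))=h(\A(\x))>0$.
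\end{enumerate}
\end{theorem}

Thus, when $h>0$, the set of entropies of the minimal subshifts of $\A(\x)$ is either $[0,h)$ or $[0,h]$, and both cases occur. The second is given by Theorem~\ref{thm:sharp}(3). The first occurs for the Thue--Morse word: its abelian closure is an irreducible sofic shift that is not minimal, and proper subshifts of such a shift have smaller entropy \cite[Cor.~4.4.9]{LM}.

\section{Preliminaries on admissible functions}\label{sec:prelim}

Until the end of Section~\ref{sec:irr} we fix $\x$ and write $h=h(\A(\x))$ and $\delta=\delta(\x)$. Intervals used as domains are intervals of integers, $\{s\}$ is the fractional part of $s$, and $\T=\R/\Z$. As in \cite{PW}, the \emph{graph} of a word $y_1y_2\cdots$ is the function $g(i)=|y_1\cdots y_i|_1$, $i\geq0$. A function with increments in $\{0,1\}$ \emph{reads} the word formed by its increments.

\begin{definition}
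A function $f\colon J\to\R$, where $J\subseteq\Z$, is \emph{admissible} if
\[
f(j)-f(i)\le D(j-i)\qquad\text{for all }i,j\in J.
\]
An admissible function with integer values is called a \emph{path}.
\end{definition}

Since $D(1)\le1$ and $D(-1)\le0$, a path on an interval reads a binary word. In the next lemma, (c) is McShane's extension \cite{Mc} and (d) restates the Corridor Lemma of \cite{KPW18,PW}. Rounding convex combinations, as permitted by (b), is a familiar device for height functions; see, e.g., \cite{LT}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The functions $D$ and $i\mapsto i\alpha$, for $\alpha\in I(\x)$, are admissible on $\Z$.
\item[(b)] Admissibility is preserved by translating the argument, adding a constant, and taking maxima, minima, convex combinations, floors and ceilings.
\item[(c)] A path on a non-empty set $J$ extends to a path on $\Z$.
\item[(d)] An infinite word lies in $\A(\x)$, and a finite word lies in $\LL(\A(\x))$, if and only if its graph is a path.
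\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is the graph of $\x$, then $D(n)=\max\{g(j)-g(i):i,j\ge0,\ j-i=n\}$. When $j-i=k+l$, at least one of $i+k$ and $i+l$ is non-negative. Using it as an intermediate point gives $D(k+l)\le D(k)+D(l)$. Together with $u_\alpha\geq 0$, this proves (a). Part (b) is immediate; for floors and ceilings we use that $D$ has integer values.

For (c), let $f$ be the path and set $\tilde f(j)=\min_{i\in J}(f(i)+D(j-i))$. For any fixed $i_0\in J$, all terms are at least $f(i_0)-D(i_0-j)$, so the minimum exists. It is admissible as a minimum of admissible functions, and it equals $f$ on $J$.

Finally, consecutive factors of $\x$ of length $n$ differ in weight by at most one. So all weights from $-D(-n)$ to $D(n)$ occur. This gives (d) for infinite words, and the finite case follows from (c).
\end{proof}

Given $\alpha\in I(\x)$, the \emph{discrepancy} of a function $g$ is $d(i)=g(i)-i\alpha$. If $g$ has integer values, then
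\begin{equation}\label{eq:int}
d(j)-d(i)<u_\alpha(j-i)+1\quad\Longrightarrow\quad g(j)-g(i)\le D(j-i).
\end{equation}

\section{Bounds for the entropy}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:main}(1). The lower bound comes from independent local changes in a balanced word, in the spirit of \cite[\S4, \S8.1]{PW}.

\begin{proposition}
We have $h\ge\delta\log2$.
\end{proposition}

\begin{proof}
Take $\alpha$ with $\delta_\alpha=\delta$, and let $N\geq1$. By averaging, there is $\rho\in[0,1)$ such that $\{i\alpha+\rho\}\ge1-\delta$ for at least $\delta N$ indices $i\in[1,N]$. Let $z$ be the indicator function of any set of such indices. The function $i\alpha+\rho+\delta z(i)$ is admissible on $[0,N]$, because $u_\alpha(n)\geq\delta$ for $n\neq0$. Its floor is $\fl{i\alpha+\rho}+z(i)$. These paths are distinct and vanish at $0$, so $\PP_{\A(\x)}(N)\ge2^{\delta N}$.
\end{proof}

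For the upper bounds we first select a slope. Let $p_M$ be a most common weight in $\LL_M(\A(\x))$, and let $\mathcal G_M$ be the set of paths on $[0,M]$ with $g(0)=0$ and $g(M)=p_M$. Then
\begin{equation}\label{eq:GM}
\#\mathcal G_M\ge e^{hM}/(M+1).
\end{equation}
In this section and the next, $M$ tends to infinity along a fixed sequence on which $p_M/M$ converges. Its limit $\beta$ lies in $I(\x)$. Fix $n\ne0$ and $L\geq0$. If a function $a$ satisfies $|a-g|\le L$ for some $g\in\mathcal G_M$, then by telescoping
\begin{equation}\label{eq:tel}
\sum_{i:\ i,\,i+n\in[0,M]}\big(a(i+n)-a(i)\big)=np_M+O(1)=n\beta M+o(M),
\end{equation}
uniformly in $a$ and $g$. We also use the standard fact that a set of size $m$ has at most $e^{mH(s)}$ subsets of size at most $sm$, for $s\le1/2$.

\begin{proposition}\label{prop:H}
We have $h\le H(\delta)$.
\end{proposition}

\begin{proof}
Fix $n>0$. For $g\in\mathcal G_M$, mark a position $i>n$ if $g(i)=g(i-1)$ and $g(i)-g(i-n)<D(n)$. At a marked position the letter is $0$. At an unmarked position $i>n$, the letter is $0$ if and only if $g(i-1)-g(i-n)=D(n)$. So the first $n$ letters and the marks determine $g$.

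The integers $D(n)-g(i)+g(i-n)$ are non-negative, and they are positive at marks. By \eqref{eq:tel} there are at most $u_\beta(n)M+o(M)$ marks. Hence \eqref{eq:GM} gives
\[
h\le H(\min\{u_\beta(n),1/2\}).
\]
Exchanging the two letters gives the same bound for $n<0$. Taking the infimum over $n$, we get $h\le H(\delta_\beta)\le H(\delta)$.
\end{proof}

A \emph{box} on a finite interval is a pair $(a,b)$ of integer-valued functions with $a\le b$. Let $Z(a,b)$ be the number of paths $g$ with $a\le g\le b$. The next lemma finds a box that carries nearly all the entropy and is thin on average. Its proof adapts the algorithm of \cite{KW}.

\begin{lemma}\label{lem:box}
For every $\eta>0$ there is $L$ such that, for all large $M$, some box $(a,b)$ on $[0,M]$ contains a member of $\mathcal G_M$ and satisfies
\[
b-a\le L,\qquad Z(a,b)\ge e^{(h-\eta)M},\qquad\sum_{i=0}^M\big(b(i)-a(i)\big)\le(\Delta_\beta+\eta)M.
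\]
\end{lemma}

\begin{proof}
Choose $L$ with $\log(L+1)<\eta L/3$. Assign to $g\in\mathcal G_M$ the initial box $a(i)=g(L\fl{i/L})$, $b(i)=a(i)+L$, which contains $g$. There are at most $(L+1)^{M/L}$ initial boxes. If $\Delta_\beta=\infty$, one of them is as required, by \eqref{eq:GM}.

Suppose that $\Delta_\beta<\infty$. Choose an integer $k\ge2$ with $LH(1/k)<\eta/3$ and $2L/k<\eta/3$. Choose a set $E$ of $k^2$ non-zero integers $n$ with $u_\beta(n)<\Delta_\beta+\eta/3$. For a box $(a,b)$ and $i\in[0,M]$, let
\[
V(i)=\{n\in E:\ i+n\in[0,M],\ b(i+n)>a(i)+D(n)\}.
\]
We shrink the box of $g$ as follows. As long as some $i$ has $\#V(i)\ge k$, take the least such $i$ and ask whether $g(i)=a(i)$.
\begin{itemize}
\item If the answer is no, increase $a(i)$ by one.
\item If the answer is yes, decrease $b(i+n)$ by one for each $n\in V(i)$.
\end{itemize}
The box still contains $g$; in the second case this is because $g(i+n)\le g(i)+D(n)$.

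The sum of $b-a$ is initially $L(M+1)$. Every answer lowers it by at least one, and a positive answer lowers it by at least $k$. So there are at most $L(M+1)$ answers, of which at most $L(M+1)/k$ are positive. The final box is determined by the initial box and the set of steps with a positive answer. The number of final boxes is therefore at most
\[
(L+1)^{M/L}\,e^{L(M+1)H(1/k)}\le e^{2\eta(M+1)/3}.
\]
By \eqref{eq:GM}, for large $M$ some final box $(a,b)$ has $Z(a,b)\ge e^{(h-\eta)M}$.

In this box $\#V(i)<k$ for all $i$. Hence some $n\in E$ belongs to $V(i)$ for at most $(M+1)/k$ indices $i$. Since the box contains a path, $b(i+n)-a(i)-D(n)\le2L$ always holds. Summing over those $i$ for which $i,i+n\in[0,M]$, we obtain
\[
\sum_i\big(b(i+n)-a(i)\big)\le MD(n)+2LM/k+O(1).
\]
Subtracting \eqref{eq:tel} and restoring the $|n|$ missing terms gives
\[
\sum_{i=0}^M\big(b(i)-a(i)\big)\le\big(u_\beta(n)+2L/k+o(1)\big)M.
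\]
As $E$ is finite, the error term is uniform in $n$, and the lemma follows.
\end{proof}

Since $Z(a,b)\le\prod_i(b(i)-a(i)+1)\le2^{\sum_i(b(i)-a(i))}$, the lemma gives $h\le\Delta_\beta\log2$. This completes the proof of Theorem~\ref{thm:main}(1).

\section{Reduction to $C$-balanced words}\label{sec:flat}

The box of Lemma~\ref{lem:box} may wander far from every line, and its width may vary. In this section we replace it by a straight strip.

\begin{proposition}\label{prop:flat}
Let $0\le t<h$. There are $\alpha\in I(\x)$ with $\delta_\alpha>0$ and a real number $w$ with $0<w<\Delta_\alpha$ that have the following property. For every interval $J$ of $N\geq1$ integers there is $c\in\R$ such that at least $e^{tN}$ paths on $J$ satisfy
\begin{equation}\label{eq:strip}
c-1<g(i)-i\alpha<c+w\qquad(i\in J).
\end{equation}
\end{proposition}

The inequality $w<\Delta_\alpha$ is the essential point. By \eqref{eq:int}, it makes the constraints between distant points of the strip hold automatically.

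We use the following inequality, proved in dimension one in \cite[Thm.~1.4]{KL}. The form below is the case $\lambda=1/2$ of \cite[Thm.~1.2]{HKS}. Rounding is done in each coordinate.

\begin{theorem}[\cite{KL,HKS}]\label{thm:KL}
Suppose that $f_1,f_2,f_3,f_4\colon\Z^N\to[0,\infty)$ satisfy
\[
f_1(y)f_2(z)\le f_3\big(\fl{(y+z)/2}\big)\,f_4\big(\cl{(y+z)/2}\big)\qquad(y,z\in\Z^N).
\]
Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.
\end{theorem}

We pass from midpoints to general averages by an argument of a type that is standard in discrete convex analysis \cite{Mu}.

\begin{lemma}\label{lem:avg}
Let $B_0,\dots,B_{m-1}$ be boxes on the same interval, with arithmetic mean $(\bar a,\bar b)$. Then for some $\rho\in[0,1)$,
\[
Z\big(\fl{\bar a+\rho},\fl{\bar b+\rho}\big)\ge\prod_{k=0}^{m-1}Z(B_k)^{1/m}.
\]
\end{lemma}

\begin{proof}
Regard boxes as integer vectors. Let $g$ and $g'$ be paths in boxes $B$ and $B'$. By Lemma~\ref{lem:basic}(b), the functions $\fl{(g+g')/2}$ and $\cl{(g+g')/2}$ are paths. They lie in the boxes $\fl{(B+B')/2}$ and $\cl{(B+B')/2}$, respectively. Theorem~\ref{thm:KL}, applied to indicator functions, shows that replacing $B,B'$ by these two boxes does not decrease the product of the values of $Z$. The replacement also preserves the sum of the boxes.

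Perform such replacements as long as two boxes differ by at least $2$ in some coordinate. This process stops, because the sum of the squares of all coordinates decreases. From then on a replacement produces the coordinatewise minimum and maximum. Applying the comparisons of bubble sort, we sort all coordinates at once and reach $B'_0\le\dots\le B'_{m-1}\le B'_0+1$. The sum then forces
\[
B'_j=\big(\fl{\bar a+j/m},\fl{\bar b+j/m}\big).
\]
Take $\rho=j/m$, where $j$ maximizes $Z(B'_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
As $h>0$, Proposition~\ref{prop:H} gives $\delta>0$. Take $\alpha_0$ with $\delta_{\alpha_0}=\delta$. Choose $\epsilon\in(0,1)$ and $\eta>0$ with $(1-\epsilon)(h-\eta)>t$ and $2\eta<\epsilon\delta$. Let $L$ be given by Lemma~\ref{lem:box}, and put
\[
\alpha=(1-\epsilon)\beta+\epsilon\alpha_0,\qquad w=(1-\epsilon)\min\{L,\Delta_\beta+\eta\}+\eta.
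\]
For $n\ne0$ we have $u_\alpha(n)\ge(1-\epsilon)u_\beta(n)+\epsilon\delta$. Hence $\delta_\alpha>0$ and $\Delta_\alpha\ge(1-\epsilon)\Delta_\beta+\epsilon\delta>w$.

By translation we may assume that $J=[0,N-1]$. Keep $N$ fixed, let $M\to\infty$, and take the box $(a,b)$ of Lemma~\ref{lem:box}. For $0\le k<m:=M-N+2$, let $B_k$ be the box $(a(k+i),b(k+i))_{i\in J}$. The intervals $k+J$, with $k$ in one residue class modulo $N$, are disjoint and cover all but at most $2N$ points of $[0,M]$. So $Z(a,b)$ is at most $(L+1)^{2N}$ times the product of $Z(B_k)$ over this class. Multiplying over the $N$ classes gives
\[
\prod_{k=0}^{m-1}Z(B_k)\ge(L+1)^{-2N^2}e^{N(h-\eta)M}.
\]

Add to this list $m'=\cl{\epsilon m/(1-\epsilon)}$ further boxes, the $j$th of which has both sides equal to the path $\fl{i\alpha_0+j/m'}$, for $0\le j<m'$. Each of these has $Z=1$, and their mean side is $i\alpha_0+o(1)$. Since $M/(m+m')\to1-\epsilon$, the geometric mean of $Z$ over the whole list exceeds $e^{tN}$ for large $M$.

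Let $(\bar a,\bar b)$ be the mean of the whole list. By telescoping as in \eqref{eq:tel}, and by the width bounds in Lemma~\ref{lem:box},
\[
\bar a(i)=\bar a(0)+i\alpha+o(1),\qquad\bar b(i)-\bar a(i)\le w-\eta+o(1)\qquad(i\in J).
\]
Take $M$ so large that both errors are less than $\eta/4$ in absolute value. Lemma~\ref{lem:avg} gives $\rho$ and at least $e^{tN}$ paths with $\bar a+\rho-1<g\le\bar b+\rho$. They satisfy \eqref{eq:strip} with $c=\bar a(0)+\rho-\eta/4$.
\end{proof}

\section{Minimal subshifts of prescribed entropy}\label{sec:code}

We now turn the paths of Proposition~\ref{prop:flat} into blocks that can be concatenated. There are two types of block, one slightly too light and one slightly too heavy. Ordering the types by a Sturmian word keeps the accumulated error small.

\begin{proposition}\label{prop:code}
Let $0\le t<h$. There are an irrational $\gamma\in(0,1)$, an alphabet $\Gamma=\{0,1\}\times\{1,\dots,K\}$ and a morphism $\tau\colon(\{0,1\}\times\Gamma)^*\to\{0,1\}^*$ with the following properties.
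\begin{enumerate}
\item[(i)] No image of a letter is a prefix of the image of another letter.
\item[(ii)] The length $q_s=|\tau(s,\ell)|$ depends only on $s$, and $\log K>t\max\{q_0,q_1\}$.
\item[(iii)] For some $C$, all words $\tau(\z)$ with $\z\in S_\gamma\times\Gamma^{\N}$ are $C$-balanced and lie in $\A(\x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Parameters.} Fix $t'\in(t,h)$ and let $\alpha,w$ be given by Proposition~\ref{prop:flat} for $t'$. Choose $\eta>0$ and an integer $R\ge1$ such that
\begin{equation}\label{eq:far}
u_\alpha(n)\ge w+4\eta\qquad\text{for }|n|>R.
\end{equation}
Fix an integer $B>R+R(w+2\eta)/\delta_\alpha$, and let $N$ be large. Choose integers $q_0,q_1\geq N+2B$ and $p_0,p_1$ so that the errors $e_s=p_s-q_s\alpha$ satisfy
\[
-\eta<e_0<0<e_1<\eta\quad\text{if $\alpha$ is irrational},\qquad e_0=e_1=0\quad\text{otherwise}.
\]
Suitable values of $q_s$ occur with bounded gaps, so we can take $q_s=N+O(1)$.

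If $\alpha$ is rational, let $\gamma\in(0,1)$ be any irrational number. Otherwise let $\gamma=-e_0/(e_1-e_0)$, which is irrational because $p_0/q_0\ne p_1/q_1$. In both cases every factor $v=s_1\cdots s_k$ of $S_\gamma$ satisfies
\begin{equation}\label{eq:err}
|e_{s_1}+\dots+e_{s_k}|=(e_1-e_0)\,\big||v|_1-k\gamma\big|<2\eta.
\end{equation}

Apply Proposition~\ref{prop:flat} to $J=[B,B+N-1]$. After adding an integer to $c$ and to the paths, we may assume that $c_0:=c-\eta$ lies in $[0,1)$. At most $w+2$ of the paths read the same word. So with $K=\fl{e^{t'N}/(4w+8)}$ we can choose paths $g_{s,\ell}$, for $(s,\ell)\in\{0,1\}\times\Gamma$, that satisfy \eqref{eq:strip} and read distinct words on $J$. Extend them to $\Z$. For large $N$ the inequality in (ii) holds.

\emph{The blocks.} Define $\psi_s$ on $[0,q_s]$ to be $c_0$ on $[0,R]$, to be $c+w$ on $J$, to be $c_0+e_s$ on $[q_s-R,q_s]$, and to be linear in between. Its slopes are at most $\delta_\alpha/R$ in absolute value, and its values lie in $[c-2\eta,c+w]$. So $i\alpha+\psi_s(i)$ is admissible: use the slope bound at distances up to $R$, and \eqref{eq:far} beyond. Hence
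\[
G_{s,\ell}(i)=\Big\lfloor\min\big\{\max\{g_{s,\ell}(i),\,i\alpha+c\},\ i\alpha+\psi_s(i)\big\}\Big\rfloor
\]
is a path on $[0,q_s]$. By \eqref{eq:strip} it equals $g_{s,\ell}$ on $J$. Since $\psi_s<c$ near both ends,
\begin{equation}\label{eq:ends}
G_{s,\ell}(i)=\fl{i\alpha+c_0},\qquad G_{s,\ell}(q_s-i)=p_s+\fl{-i\alpha+c_0}\qquad(0\le i\le R).
\end{equation}
On the whole of $[0,q_s]$ we have
\begin{equation}\label{eq:range}
c-2\eta-1<G_{s,\ell}(i)-i\alpha\le c+w.
\end{equation}
Let $\tau(s,\ell)$ be the word read by $G_{s,\ell}$. It has length $q_s$ and weight $p_s$. The parts read on $J$ are distinct, which gives (i).

\emph{Concatenation.} Let $G$ be the graph of $\tau(\z)$, where $\z\in S_\gamma\times\Gamma^\N$, and let $d$ be its discrepancy. Suppose that $|j-i|\le R$. Then $i$ and $j$ lie in one block, or both lie within $R$ of the same junction $r$. In the latter case \eqref{eq:ends} gives $G(r+k)=G(r)+\fl{k\alpha+c_0}$ for $|k|\le R$, and this is a path. In either case $G(j)-G(i)\le D(j-i)$.

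For all $i,j$, the bounds \eqref{eq:err} and \eqref{eq:range} give $d(j)-d(i)<w+4\eta+1$. By \eqref{eq:far} and \eqref{eq:int}, the constraints with $|j-i|>R$ hold too. So $\tau(\z)\in\A(\x)$, and $\tau(\z)$ is $C$-balanced for $C=\cl{2(w+4\eta+1)}$.
\end{proof}

We need three classical facts from ergodic theory.
\begin{itemize}
\item An aperiodic ergodic system of entropy less than $\log K$ is isomorphic to a strictly ergodic two-sided subshift on $K$ letters \cite{Kr}.
\item The only joining of a Bernoulli system and a system of entropy zero is their product \cite{Fu}.
\item The entropy of a tower over an ergodic system is the entropy of the base divided by the mean height \cite{Ab}.
\end{itemize}
Passing between the one-sided and two-sided subshifts with a given language affects neither strict ergodicity nor entropy.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Apply Proposition~\ref{prop:code} and put $q=(1-\gamma)q_0+\gamma q_1$. Then $tq<\log K$. Let $W\subseteq\{1,\dots,K\}^\N$ be a strictly ergodic model of a Bernoulli system of entropy $tq$. If $t=0$, let $W$ consist of one constant word.

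For each $\theta\in(0,1)$ such that $1,\gamma,\theta$ are rationally independent, put
\[
W_\theta=S_\gamma\times S_\theta\times W\subseteq S_\gamma\times\Gamma^\N.
\]
Sturmian subshifts are uniquely ergodic and measurably isomorphic to the corresponding rotations. By independence, $S_\gamma\times S_\theta$ is uniquely ergodic, and its entropy is zero. So the product measure is the only invariant measure on $W_\theta$. It has full support, and thus $W_\theta$ is strictly ergodic with entropy $tq$.

Consider the tower
\[
\{(\z,i):\z=z_1z_2\cdots\in S_\gamma\times\Gamma^\N,\ 0\le i<|\tau(z_1)|\},
\]
in which $(\z,i)$ moves to $(\z,i+1)$, or to $(\sigma\z,0)$ from the top level. Its part $T_\theta$ over $W_\theta$ is strictly ergodic and has mean height $q$, so its entropy is $t$.

The map $\pi(\z,i)=\sigma^i\tau(\z)$ is continuous, commutes with the dynamics, and takes values in $\A(\x)$. By (i), a point $(\z,i)$ is determined by its image together with $(z_1,i)$. So the fibres of $\pi$ have bounded size, and $\pi$ preserves entropy. Therefore $\pi(T_\theta)$ is a strictly ergodic subshift of entropy $t$, and its words are $C$-balanced. The sets $T_\theta$ are pairwise disjoint, so only finitely many of them can have the same image. This gives continuum many subshifts.
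\end{proof}

\section{Words with irrational letter frequencies}\label{sec:irr}

In this section we prove Theorem~\ref{thm:irr}. So $\x$ is uniformly recurrent, is not Sturmian, and has irrational frequency $\alpha$. Discrepancies are taken with respect to $\alpha$. The discrepancy of an integer-valued function is then injective. Our first lemma generalizes the squeezing operation of \cite[\S5]{PW}.

\begin{lemma}\label{lem:squeeze}
Let $g$ be a path with discrepancy $d$. Let $\kappa\colon\R\to\Z$ be non-increasing, with $\kappa(s)-\kappa(s')\le\cl{s'-s}$ whenever $s<s'$. Then $g+\kappa\circ d$ is a path.
\end{lemma}

\begin{proof}
If $d(j)\ge d(i)$, then the change does not increase $g(j)-g(i)$. If $d(i)-d(j)=s>0$, then the new discrepancy at $j$ exceeds that at $i$ by at most $\cl s-s<1$, and \eqref{eq:int} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}(1)]
Let $g$ be the graph of $\x$ on $[0,n]$, with discrepancy $d$. Call a pair $(i,j)$ \emph{wide} if $d(j)-d(i)>1$. For a wide pair, let $\kappa$ be $1$ on $(-\infty,d(i)]$, be $-1$ on $[d(j),\infty)$, and be $0$ in between. By Lemma~\ref{lem:squeeze}, $g+\kappa\circ d$ is a path. The word it reads determines $\kappa\circ d$ up to a constant, and hence exactly, as its maximum is $1$. Since $d$ is injective, $\kappa\circ d$ determines $(i,j)$. So $\PP_{\A(\x)}(n)$ is at least the number of wide pairs.

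Since $\x$ is not $1$-balanced and $\alpha$ is irrational, some factor $v$ satisfies $\lambda:=\big||v|_1-\alpha|v|\big|>1$. Suppose that $v$ occurs $k$ times in the prefix of length $n$. Name the endpoints of the $r$th occurrence $i_r,j_r$, in the order for which $d(j_r)-d(i_r)=\lambda$. Then
\[
\big(d(j_r)-d(i_s)\big)+\big(d(j_s)-d(i_r)\big)=2\lambda,
\]
so one of $(i_s,j_r)$ and $(i_r,j_s)$ is wide. This gives at least $k(k+1)/2$ wide pairs. By uniform recurrence, $k$ grows linearly with $n$.
\end{proof}

For the second part we first show that uniformly recurrent words are dense in $\A(\x)$.

\begin{lemma}\label{lem:dense}
Every $v\in\LL(\A(\x))$ occurs in a uniformly recurrent word of $\A(\x)$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the graphs of $v$ and $\x$, and let $m=|v|$. Choose a factor $U$ of $\x$ that contains a heaviest and a lightest factor of $\x$ of each length up to $m$. Let $E$ be an infinite set of starting points of $U$ in $\x$ whose gaps are bounded and exceed $m$. Define
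\[
G(r+i)=g(r)+f(i)\qquad(r\in E,\ 0\le i\le m).
\]
Let $r,r'\in E$ and $i,j\in[0,m]$. By the choice of $U$, its graph $g_U$ satisfies $g_U(k+j-i)-g_U(k)=D(j-i)$ for some $k$. Hence
\begin{align*}
G(r'+j)-G(r+i)&\le g(r')-g(r)+D(j-i)\\
&=g(r'+k+j-i)-g(r+k)\le D(r'+j-r-i).
\end{align*}
So $G$ is a path. An extension of it reads a word of $\A(\x)$ in which $v$ occurs with bounded gaps. Any uniformly recurrent word in the orbit closure of this word contains $v$.
\end{proof}

\begin{lemma}\label{lem:nonst}
The word in Lemma~\ref{lem:dense} can be chosen not to be Sturmian.
\end{lemma}

\begin{proof}
All words of $\A(\x)$ have frequency $\alpha$. So it suffices to extend $v$ to a word of $\LL(\A(\x))\setminus\LL(S_\alpha)$, and we may assume that $v\in\LL(S_\alpha)$. Then the graph of $v$ equals $\fl{i\alpha+\theta}$ for all $\theta$ in some open interval $\Theta\subseteq(0,1)$. Let $2\lambda$ be its length.

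We claim that some $n\in\Z$ has $\{-n\alpha\}<\lambda$ and $D(n)>\cl{n\alpha}$. Otherwise $u_\alpha(n)=\{-n\alpha\}$ whenever $\{-n\alpha\}<\lambda$. By the density of $\alpha\Z$ modulo one, every integer $m$ is a sum of such integers $n_l$ with $\sum_l\{-n_l\alpha\}=\{-m\alpha\}$. Subadditivity then gives $D(m)\leq\cl{m\alpha}$ for all $m$, so $\x$ is Sturmian. This proves the claim.

Take such an $n$, and take $\rho\in[0,1)$ with $\rho+\lambda\ge1+\{-n\alpha\}$. The path
\[
G(i)=\fl{\rho+\min\{D(i),\,i\alpha+\lambda\}}\qquad(i\in\Z)
\]
has $G(0)=0$ and $G(n)\ge\cl{n\alpha}+1$. So between $0$ and $n$ it reads a word outside $\LL(S_\alpha)$. Also $\fl{i\alpha+\rho}\le G(i)\le\fl{i\alpha+\rho+\lambda}$, so $G$ reads $v$ from every position $r$ for which $\{r\alpha+\rho\}$ lies in the left half of $\Theta$. A long enough piece of $G$ gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}(2)]
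Let $v$ be a non-empty factor of $\A(\x)$. By Lemma~\ref{lem:nonst}, it is a prefix of a uniformly recurrent non-Sturmian word $\y\in\A(\x)$. Let $g$ be the graph of $\y$ and $d$ its discrepancy. It suffices to find continuum many words in $\A(\x)$ that contain $v$ with bounded gaps and have pairwise disjoint orbit closures. To separate them we use
\[
\osc_\z(n)=\max_{U\in\LL_n(\z)}\big||U|_1-n\alpha\big|.
\]

\emph{Case 1: $d$ is unbounded.} For $0<\lambda<1/(4|v|)$, let $\y_\lambda$ be the word read by $g+\fl{1/2-\lambda d}$. It lies in $\A(\x)$ by Lemma~\ref{lem:squeeze}. The map $(\z,\theta)\mapsto(\sigma\z,\theta+\lambda(z_1-\alpha))$ on $\Omega(\y)\times\T$ commutes with rotations of $\T$. The rotated copies of one minimal set cover the space, so $(\y,0)$ is a uniformly recurrent point. Hence there is a set of positions $r$, with bounded gaps, at which $v$ occurs in $\y$ and $\lambda d(r)$ is within $1/4$ of an integer. For these $r$, the function $\fl{1/2-\lambda d}$ is constant on $[r,r+|v|]$, so $v$ also occurs there in $\y_\lambda$.

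The discrepancy of $\y_\lambda$ is within $1/2$ of $(1-\lambda)d$. As $\y$ is uniformly recurrent, every $\z\in\Omega(\y_\lambda)$ satisfies $|\osc_\z(n)-(1-\lambda)\osc_\y(n)|\le1$ for all $n$. Since $\osc_\y$ is unbounded, $\z$ determines $\lambda$.

\emph{Case 2: $d$ is bounded.} Here we refine the width argument of \cite[\S5]{PW}. Let $F$ be the closure of the set of values of $d$, and let $a=\min F$ and $b=\max F$. Since $\y$ is not $1$-balanced, $b-a>1$. We have the following recurrence property.
\begin{quote}
$(*)$ For every $\epsilon>0$, each prefix of $\y$ occurs with bounded gaps at positions $r$ satisfying $|d(r)|<\epsilon$.
\end{quote}
Indeed, lengthen the prefix until $d$ comes within $\epsilon$ of both $a$ and $b$ on it. Along an occurrence at $r$, the values $d(r+i)=d(r)+d(i)$ lie in $[a,b]$, which forces $|d(r)|<\epsilon$.

By $(*)$ and the injectivity of $d$, the set $F$ is perfect. Since $d$ takes the value $b$ at most once, we can choose $c_0<b$ larger than $a+1$, than $b-1$, and than all values of $d$ along some occurrence of $v$. The set $F\cap(c_0,b)$ has the cardinality of the continuum. All but countably many of its points $c$ are limits of smaller points of $F$.

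For such a $c$, lower $g$ by one wherever $d>c$. The resulting function reads a word $\y_c$, which lies in $\A(\x)$ by Lemma~\ref{lem:squeeze}. The new discrepancy takes values in $[a,c]$, and positions with $d<c$ are unchanged. By $(*)$, the word $v$ occurs in $\y_c$ with bounded gaps. Now apply $(*)$ to a prefix on which $d$ takes one value near $a$ and one just below $c$. It follows that $\sup_n\osc_\z(n)=c-a$ for every $\z\in\Omega(\y_c)$. So $\z$ determines $c$.
\end{proof}

\section{Optimality of the results}\label{sec:sharp}

\subsection{Quadratic complexity and the entropy bounds}

Let $\alpha\in(0,1)$ be irrational and let $0<a<\min\{\alpha,1-\alpha\}$. Let either $z_i=i\bmod2$, or $z_i=\fl{(i+1)\theta}-\fl{i\theta}$, where $\theta\in(0,1)$ and $1,\alpha,\theta$ are rationally independent. The function
\[
g(i)=\fl{i\alpha+az_i}
\]
is the graph of a binary word $\x$ of frequency $\alpha$. This word codes a minimal rotation of $\T\times\Z/2\Z$ or of $\T^2$. Each of its factors corresponds to a non-empty finite union of half-open arcs or rectangles, so $\x$ is uniformly recurrent.

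If $|n|$ is not a period of $(z_i)$, then $z_{i+n}-z_i=1$ on a set of indices along which $i\alpha$ is dense modulo one. Hence, for $n\neq0$,
\begin{equation}\label{eq:ex}
D(n)=\begin{cases}\cl{n\alpha}&\text{if $|n|$ is a period of $(z_i)$},\\ \cl{n\alpha+a}&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Take $z_i=i\bmod2$. By \eqref{eq:ex}, $D(n)+D(-n)<2+2a<3$, so $\x$ is $2$-balanced. For some odd $n$ we have $D(n)>\cl{n\alpha}$, so $\x$ is not Sturmian.

Let $f$ be a path on $[0,n]$ with $f(0)=0$. Then $\fl{2k\alpha}\le f(i+2k)-f(i)\le\cl{2k\alpha}$ whenever both points lie in $[0,n]$. So the numbers $f(2l+2)-f(2l)-\fl{2\alpha}$ form a factor of the abelian closure of a Sturmian word of frequency $\{2\alpha\}$. That closure is $S_{\{2\alpha\}}$ \cite{KPW18}, which has $m+1$ factors of length $m$. This leaves at most $n/2+1$ possibilities. The same holds along the odd positions, and $f(1)$ has two possible values. Thus $\PP_{\A(\x)}(n)\le2(n/2+1)^2$.
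\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take $a=\delta$, an irrational $\alpha\in(\delta,1-\delta)$, and the Sturmian choice of $(z_i)$. By \eqref{eq:ex}, $\delta(\x)=\Delta(\x)=\delta$. Theorem~\ref{thm:main}(1) then gives $h(\A(\x))=\delta\log2$.

Next let $p=\fl{\delta N}$, with $N$ large. Take an infinite concatenation of words of length $N$ and weight $p$ that contains every finite such concatenation. It has frequency $p/N$, and its abelian closure has entropy at least $\frac1N\log\binom Np=H(\delta)-o(1)$. By Theorem~\ref{thm:main}(2), this closure contains a uniformly recurrent word $\x_N$ with $h(\Omega(\x_N))\ge H(\delta)-o(1)$. Taking $n=-1$ in the definition of the margin gives $\delta(\x_N)\le p/N\le\delta$. Therefore
\[
H(\delta)-o(1)\le h(\A(\x_N))\le H(\delta(\x_N))\le H(\delta).
\]
As $H$ is strictly increasing on $[0,1/2]$, the pairs $(\delta(\x_N),h(\A(\x_N)))$ converge to $(\delta,H(\delta))$.
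\end{proof}

\subsection{A minimal subshift of full entropy}

We construct a word for which $h(\Omega(\x))\ge\Delta(\x)\log2>0$. As in the usual constructions of Toeplitz words of positive entropy, we repeatedly fix a small proportion of the free positions in order to force recurrence. The additional requirement is that the upper boundary of the allowed region should remain a translate of the lower one. This is what controls $\Delta(\x)$.

A \emph{frame} consists of integers $1\le n<P$ and $p$, and a function $c\colon\Z\to\Z$, subject to the following conditions. We write $c_m(i)=c(i+mn)-mp$.
\begin{itemize}
\item There is a \emph{slope} $\alpha$ such that $c(i+P)=c(i)+P\alpha$ for all $i$.
\item We have $c_0\le c_1\le c_0+1$.
\item Every integer-valued function between $c_0$ and $c_1$ has increments in $\{0,1\}$.
\end{itemize}
The functions in the last condition are the \emph{fillings} of the frame, and the finite words they read form its \emph{language}. The integer-valued functions between $c_m$ and $c_{m+1}$ are translates of fillings. The density of the positions where $c_1\ne c_0$ is the mean of $c_1-c_0$, which is $\vartheta=n\alpha-p$. Every filling $g$ satisfies
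\begin{equation}\label{eq:tight}
g(i+n)-g(i)\ge c_0(i+n)-c_1(i)=p.
\end{equation}

\begin{lemma}\label{lem:frame}
Given a frame with $\vartheta>0$, let $s$ be the number of its fillings $F$ with $F(i+P)=F(i)+P\alpha$ for all $i$. Let $T>s$ and $\Lambda>2P$ be multiples of $P$. Then there is a frame with parameters
\[
n'=\Lambda-2P,\qquad P'=3(T+s)\Lambda,\qquad0<\alpha'-\alpha<\frac1\Lambda,\qquad\vartheta'=\vartheta\Big(1-\frac{2P}\Lambda\Big)\frac T{T+s}
\]
such that:
\begin{enumerate}
\item[(i)] every word of length at most $P$ in the new language belongs to the old one;
\item[(ii)] every old word of length $P-1$ occurs in every new word of length $P'-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the $s$ periodic fillings from $0$ to $s-1$. Let $F_m$ be the translate of the $m$th one obtained in the same way as $c_m$ from $c$, so that $c_m\le F_m\le c_{m+1}$. Since $P$ divides $T$, we have $c_{m+T}=c_m+T\vartheta$. Let $e_0,\dots,e_{T+s-1}$ be the list
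\[
c_0,\ F_0,\ c_1,\ F_1,\ \dots,\ c_{s-1},\ F_{s-1},\ c_s,\ c_{s+1},\ \dots,\ c_{T-1},
\]
and extend it to all $j\in\Z$ by $e_{j+T+s}=e_j+T\vartheta$. For each $j$ there is $m$ with $c_m\le e_j\le e_{j+1}\le c_{m+1}$. Also $e_j(i+P)=e_j(i)+P\alpha$.

Define $c'(i)=e_{\fl{i/\Lambda}}(i)$ and $p'=n'\alpha$, which is an integer. The increments of $c'$ have period $(T+s)\Lambda$, and its slope is
\[
\alpha'=\alpha+\frac{T\vartheta}{(T+s)\Lambda}.
\]
This gives the stated value of $\vartheta'=n'(\alpha'-\alpha)$. Moreover,
\[
c'_1(i)=c'(i+n')-p'=e_{\fl{(i+n')/\Lambda}}(i)\geq c'_0(i).
\]
Since $P+n'<\Lambda$, on any $P+1$ consecutive points the functions $c'_0$ and $c'_1$ together involve at most two consecutive terms $e_j$. So on these points both lie between some $c_m$ and $c_{m+1}$. This shows that we have a frame, and it proves (i).

On the $2P$ points $[j\Lambda,j\Lambda+2P-1]$ we have $c'_0=c'_1=e_j$, so every new filling equals $e_j$ there. An old word of length $P-1$ is read on $P$ consecutive points of a filling, and these values extend to a periodic filling. The word is therefore read within any $2P$ consecutive points of some $F_m$. Hence it occurs in every new filling with gaps at most $P'/3$, which proves (ii).
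\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Start from the frame $c(i)=\fl{i/2}$, $P=2$, $n=1$, $p=0$, for which $\vartheta=1/2$. Apply Lemma~\ref{lem:frame} repeatedly, passing from frame $k\geq0$ to frame $k+1$ with $\Lambda_k=2^{k+2}P_k$ and $T_k=2^ks_kP_k$. Then $n_k\to\infty$, the densities $\vartheta_k$ decrease to some $\vartheta>0$, and the slopes $\alpha_k$ increase to some $\alpha$. Furthermore,
\[
0\le n_k(\alpha-\alpha_k)\le P_k\sum_{j\ge k}\Lambda_j^{-1}\longrightarrow0.
\]

By (i) and (ii), the words of length less than $P_k$ are the same in all frames from the $k$th on. By (ii), the limit language is that of a uniformly recurrent word $\x$. Its factors of length $P_k-1$ have weights within $2$ of $P_k\alpha_k$, so $\x$ has frequency $\alpha$.

The fillings of frame $k$ have $2^{\vartheta_kP_k}$ restrictions to a given interval of $P_k$ points, and at most two of these read the same word. So $\x$ has at least $2^{\vartheta_kP_k-1}$ factors of length $P_k-1$, and $h(\Omega(\x))\ge\vartheta\log2$. On the other hand, \eqref{eq:tight} gives
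\[
u_\alpha(-n_k)\le n_k\alpha-p_k=\vartheta_k+n_k(\alpha-\alpha_k)\longrightarrow\vartheta,
\]
so $\Delta(\x)\le\vartheta$. By Theorem~\ref{thm:main}(1),
\[
\vartheta\log2\le h(\Omega(\x))\le h(\A(\x))\le\vartheta\log2.\qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

The margin divides the words of Theorem~\ref{thm:PW} into two classes. If it is positive, the minimal subshifts of $\A(\x)$ realize a whole interval of entropies, whose upper end is the entropy of $\A(\x)$. If it is zero, the entropy vanishes. The minimal subshifts are then still dense and of continuum cardinality, and the complexity is at least quadratic.

We have shown that the upper end of the interval is attained for some words and not for others, but we have no criterion for telling these cases apart.

\medskip\noindent\textbf{Open Problem 1.} For which binary words $\x$ with $\delta(\x)>0$ does $\A(\x)$ contain a minimal subshift of entropy $h(\A(\x))$?

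\medskip
Our arguments depend on the fact that the weights of the factors of a given length form an interval of integers. Over larger alphabets the sets of Parikh vectors need not have any such convexity.

\medskip\noindent\textbf{Open Problem 2.} Let $\x$ be a uniformly recurrent word over at least three letters. Is $h(\A(\x))$ the supremum of the entropies of the minimal subshifts of $\A(\x)$?

\end{document}
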